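\documentclass[11pt]{amsart}
\usepackage{amssymb, amsmath, amsthm}
\usepackage[a4paper, centering]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\R{\mathbb{R}}
\def\Om{\Omega}
\def\k{\kappa}
\def\eps{\varepsilon}
\def\E{\mathbf{E}}
\def\cH{\mathcal{H}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\Ent}{Ent}

\begin{document}

\title{Universal power-logconcavity of the Laplacian ground state}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $u$ be the first Dirichlet eigenfunction of a bounded convex set in $\R^n$. We prove two improvements of the Brascamp--Lieb logconcavity theorem in which no constant depends on the domain. First, if $\max u=1$, then $(n-\log u)^{17/18}$ is convex. Second, if $\mu$ is the probability measure with density proportional to $u^2$, then $K\mapsto(-\log\mu(K))^{2/3}$ is convex under Minkowski combinations of convex sets. This Brunn--Minkowski inequality is dimension-free, and its exponent is optimal.
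\end{abstract}
\maketitle

\section{Introduction}

Let $\Om\subset\R^n$ be open, bounded and convex, and let $u>0$ be its first Dirichlet Laplacian eigenfunction. Brascamp and Lieb \cite{BL} proved that $u$ is logconcave. Consequently the \emph{ground state measure}
\[
\mu(K):=\int_{K\cap\Om}u^2\,dx\Big/\int_\Om u^2\,dx
\]
satisfies the Brunn--Minkowski inequality $\mu((1-t)K+tK')\ge\mu(K)^{1-t}\mu(K')^t$. Both statements hold in the same form for every convex domain, however thin. The question addressed here is whether anything stronger is true in this generality.

A scale on which to measure the answer was proposed by Ishige, Salani and Takatsu \cite{IST20,IST22} in their study of the heat flow. Set
\[
L_\alpha(s):=-(-\log s)^\alpha,\qquad \alpha\in(0,1].
\]
A function $u$ is \emph{$\alpha$-logconcave} if $L_\alpha(\k u)$ is concave for small $\k>0$. This property becomes stronger as $\alpha$ decreases or $\k$ increases.

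Crasta and Fragal\`a \cite{CF} showed that the ground state, normalized by $\max u=1$, is $(1/2)$-logconcave, with
\[
\k\le\exp\Big[-\frac32\Big(\frac{\lambda_1(\Om)D_\Om^2}{\pi^2}-1\Big)\Big],
\]
where $D_\Om$ is the diameter of $\Om$. Qin, Sun and Wang \cite{QSW} extended this to all $\alpha\in(0,1/2]$, with thresholds of a similar nature. Both proofs rest on the two-point estimate of Andrews and Clutterbuck \cite{AC}, which also involves the diameter. The thresholds tend to $0$ along thinning domains, and in that limit these results reduce to logconcavity. Whether the dependence on $\Om$ can be removed is left open in \cite[Remark 2]{CF}.

It cannot be removed for $\alpha=1/2$, as Proposition \ref{p:sharp} below shows. Our first result says that it can be removed for an absolute exponent $\alpha<1$.

\begin{theorem}\label{t:point}
Let $\Om\subset\R^n$ be open, bounded and convex, let $u$ be its first Dirichlet eigenfunction with $\max_{\overline\Om}u=1$, and let $v:=-\log u$. Then
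\begin{equation}\label{f:hess}
\nabla v\otimes\nabla v\le 18\Big(v+\frac{5n}{8}\Big)\nabla^2v\qquad\text{in }\Om .
\end{equation}
Hence $L_\alpha(\k u)$ is concave in $\Om$ for every $\alpha\in[17/18,1]$ and every $\k\in(0,e^{-5n/8}]$.
\end{theorem}

For the measure $\mu$ we obtain a sharp statement, which needs no threshold and does not involve the dimension.

\begin{theorem}\label{t:BM}
Let $\mu$ be the ground state measure of an open bounded convex set in $\R^n$. For all convex sets $K_0,K_1\subset\R^n$ of positive measure and all $t\in[0,1]$,
\begin{equation}\label{f:BM}
L_{2/3}\big(\mu((1-t)K_0+tK_1)\big)\ge(1-t)\,L_{2/3}\big(\mu(K_0)\big)+t\,L_{2/3}\big(\mu(K_1)\big).
\end{equation}
\end{theorem}

Inequality \eqref{f:BM} fails for general logconcave measures, for instance for the exponential law on a half-line. It plays for ground states the role that Ehrhard's inequality \cite{Eh} plays for the Gaussian measure. Its exponent comes from the Airy function, which describes the ground state of a thin sector; see \cite{GJ} for the shape of the ground state of general thin planar domains.

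\begin{proposition}\label{p:sharp}
Let $n\ge2$ and $0<\alpha<2/3$. There is an open bounded convex set in $\R^n$ for which \eqref{f:BM} fails with $L_\alpha$ in place of $L_{2/3}$. Moreover, for every $\k\in(0,1]$ there is an open bounded convex set whose ground state, with $\max u=1$, is such that $L_\alpha(\k u)$ is not concave.
\end{proposition}

\begin{remark}\label{r:cons}
(i) By Theorem \ref{t:BM}, the local averages $x\mapsto\mu(x+K)$ of $u^2$ over any convex set $K$ are $(2/3)$-logconcave with $\k=1$. One cannot let $K$ shrink to a point here, because $-\log\mu(x+K)$ diverges. Theorem \ref{t:point} therefore needs a separate proof. The best exponent in that theorem lies in $[2/3,17/18]$, and we have not determined it.

\smallskip
(ii) Theorem \ref{t:BM} improves the exponential tails that follow from logconcavity. Let $\ell\neq0$ be a linear function, with mean $m$ and variance $\sigma^2$ under $\mu$. Then
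\[
\mu\{\ell\ge m+r\sigma\}\le\exp(-r^{3/2}/8)\qquad\forall r\ge2 .
\]
Indeed, $g(r):=(-\log\mu\{\ell\ge m+r\sigma\})^{2/3}$ is convex. Cantelli's inequality gives $g(2)\ge(\log5)^{2/3}$ and $g(-2)\le(\log\frac54)^{2/3}$. Thus $g(2)-g(-2)\ge1$, and $g(r)\ge r/4$ for $r\ge2$.

\smallskip
(iii) Both theorems hold, with the same constants, for $-\Delta+V_0$ with $V_0$ convex and Lipschitz on $\R^n$. It suffices to add a mollification of $V_0$ to the potentials in Lemma \ref{l:approx}.
\end{remark}

Our proofs do not use the convex envelope. They are modelled on the following observation. Suppose that $H$ is uniformly convex with minimum $0$, and that $|\nabla H|^2$ is convex. Along the gradient flow of $H$, the quantity $\langle(\nabla^2H)^{-1}\nabla H,\nabla H\rangle$ decreases at most three times as fast as $H$. It is therefore bounded by $3H$, which means that $H^{2/3}$ is convex.

This argument cannot be applied to $v$ itself. In a thin domain $\nabla v$ is dominated by its transversal component, which is of order $\sqrt{\lambda_1(\Om)}$. We replace points by the laws of the diffusion with invariant measure $\mu$, so that the transversal motion is averaged out. For Theorem \ref{t:BM} the role of $H$ is played by the relative entropy. For Theorem \ref{t:point} we follow the barycenter of the law, whose kinetic energy we control by a coupling.

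Several tools are borrowed. The view of the diffusion as a gradient flow of the entropy is that of \cite{OV}. Convexity of the Fisher information along transports, in dimension one, was found in \cite{CS}. We use the iterated gradients of \cite{BGL,Le}, a Witten Laplacian in the manner of \cite{HS}, and the method of \cite{KM} for deriving Brunn--Minkowski inequalities from Reilly's formula. The coupling is close in spirit to \cite{Bo}.

\smallskip
Section \ref{sec:prel} reduces the problem to smooth potentials on $\R^n$. Theorem \ref{t:point}, Theorem \ref{t:BM} and Proposition \ref{p:sharp} are proved in Sections \ref{sec:one}, \ref{sec:two} and \ref{sec:three}.

\section{Preliminaries}\label{sec:prel}

We call $V\in C^\infty(\R^n)$ \emph{admissible} if $\nabla^2V\ge cI$ for some $c>0$ and all derivatives of $V$ of order at least $2$ are bounded. The ground state of $-\Delta+V$ on $\R^n$ is then positive and logconcave \cite{BL}.

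\begin{lemma}\label{l:approx}
It suffices to prove Theorems \ref{t:point} and \ref{t:BM} for the ground state of $-\Delta+V$ on $\R^n$, with $V$ admissible.
\end{lemma}

\begin{proof}
Let $V_j$ be the sum of $|z|^2/j$ and of the mollification of $j\dist(z,\Om)$ at scale $j^{-2}$, with an even kernel. Then $V_j$ is admissible, $V_j\ge j\dist(\cdot,\Om)$, and $V_j\to0$ uniformly on $\Om$. The $L^2$-normalized ground states $u_j$ satisfy
\[
\int|\nabla u_j|^2+j\int\dist(z,\Om)\,u_j^2\le\lambda_1(\Om)+o(1).
\]
So they are precompact in $L^2(\R^n)$, and every limit is a nonnegative minimizer of the Rayleigh quotient in $H^1_0(\Om)$. Hence $u_j\to u/\|u\|_{L^2}$ in $L^2(\R^n)$ and, by interior estimates, locally uniformly in $\Om$. The maxima converge too, since $u_j$ is logconcave and $u$ vanishes on $\partial\Om$. Both \eqref{f:BM} and the convexity of $(v+5n/8)^{17/18}$, which is equivalent to \eqref{f:hess}, pass to the limit.
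\end{proof}

Until the end of Section \ref{sec:two}, $V$ is admissible and $u=e^{-v}$ is the ground state of $-\Delta+V$, with eigenvalue $\lambda$ and $\min v=0$. The probability measure $\mu$ has density proportional to $u^2$. We set
\[
A:=\nabla^2v,\qquad L:=\Delta-2\nabla v\cdot\nabla .
\]
The equation $\Delta v-|\nabla v|^2=\lambda-V$ and its derivatives give
\begin{equation}\label{f:Lv}
Lv=\lambda-V-|\nabla v|^2,\qquad L\nabla v=-\nabla V,\qquad LA=2A^2-\nabla^2V .
\end{equation}
Given an admissible function $U_0$, we define $U_t$ by $e^{-U_t}:=e^{t(\Delta-V+\lambda)}e^{-U_0}$. Thus
\begin{equation}\label{f:U}
\partial_tU=\Delta U-|\nabla U|^2+V-\lambda .
\end{equation}

\begin{lemma}\label{l:reg}
The function $v$ is admissible, and so is $U_t$, uniformly for $t$ in bounded intervals. If $\nabla^2U_0\ge I/(2\eps)$, then $\nabla^2U_t\ge I/(2(t+\eps))$.
\end{lemma}

\begin{proof}
The lower bounds on the Hessians follow from \cite[Theorems 4.3 and 6.1]{BL} and Trotter's formula.

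Let $\omega$ be the Brownian motion with generator $\Delta$ starting at $0$. By the Feynman--Kac and Cameron--Martin formulas, $U_t(z)$ and $v(z)$ are equal, up to additive constants, to $-\log\mathbb E\,e^{-G(z,\omega)}$, where respectively
\begin{align*}
G&=U_0(z+\omega_t)+\int_0^tV(z+\omega_s)\,ds,\\
G&=v(\omega_1)+\tfrac14|z|^2-\tfrac12z\cdot\omega_1+\int_0^1V((1-s)z+\omega_s)\,ds .
\end{align*}
In both cases $G$ is convex in $\omega$. Therefore the tilted probability measure, with density proportional to $e^{-G}$, has the Gaussian concentration property. In particular, functionals that are Lipschitz for the supremum norm have centered moments of all orders bounded independently of $z$.

The derivatives $\partial_z^\gamma G$ are Lipschitz in $\omega$ for $|\gamma|\ge1$ and bounded for $|\gamma|\ge2$, uniformly in $z$. A derivative of order $k\ge2$ of $-\log\mathbb E\,e^{-G}$ is the tilted mean of a $k$-th derivative of $G$, plus a linear combination of joint cumulants of two or more derivatives of $G$. All these terms are bounded.
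\end{proof}

We add a constant to $U_0$ so that $\nu_t:=e^{-U_t-v}dz$ is a probability measure, and write $\E_t$ for the integral with respect to $\nu_t$. We set
\begin{gather*}
\beta:=\nabla\log\frac{d\nu_t}{d\mu}=\nabla v-\nabla U_t,\qquad B:=\nabla^2U_t,\qquad N:=A+B,\\
\dive_tw:=\dive w-\nabla(U_t+v)\cdot w,\qquad L_t:=\dive_t\nabla=L+\beta\cdot\nabla .
\end{gather*}
The operator $L_t$ is symmetric in $L^2(\nu_t)$. By \eqref{f:U} we have $\partial_t\nu_t=\dive(\beta\nu_t)$, so that
\begin{equation}\label{f:ddt}
\frac d{dt}\E_t[g]=\E_t[\partial_tg-\beta\cdot\nabla g]=\E_t[\partial_tg+Lg].
\end{equation}
Thus $\nu_t$ is the law at time $t$ of the diffusion with generator $L$ and initial law $\nu_0$. The relative entropy $\Ent(\nu_t):=\E_t[\log(d\nu_t/d\mu)]\ge0$ satisfies
\begin{equation}\label{f:ent}
\frac d{dt}\Ent(\nu_t)=-\E_t|\beta|^2 .
\end{equation}
By Lemma \ref{l:reg}, $\nu_t$ has Gaussian tails. This justifies all integrations by parts involving functions of polynomial growth.

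Differential operators act on vectors and matrices componentwise, and $:$ denotes the scalar product of matrices. We shall use the commutation rule and the Bochner formula
\begin{equation}\label{f:boch}
\nabla L_tg=(L_t-N)\nabla g,\qquad
\E_t(\dive_tw)^2=\E_t\Big[\sum_{j,k}\partial_kw_j\,\partial_jw_k+Nw\cdot w\Big].
\end{equation}

\section{Proof of Theorem \ref{t:point}}\label{sec:one}

We call \emph{Jacobi field} a smooth vector field $\xi(t,z)$ solving
\begin{equation}\label{f:jac}
\partial_t\xi-\beta\cdot\nabla\xi=L_t\xi-2A\xi,
\end{equation}
which has at most linear growth, and bounded spatial derivatives of every positive order, on bounded time intervals. The equation can also be written as $\partial_t\xi=\Delta\xi-2\nabla U_t\cdot\nabla\xi-2A\xi$.

By \eqref{f:Lv} and \eqref{f:U}, $\beta$ itself is a Jacobi field. By Lemma \ref{l:reg} and linear parabolic theory, there is a Jacobi field with any constant initial value.

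The proof is organized around the two quantities
\[
\mathcal J:=\int_0^\infty t\,\E_t[A\beta\cdot\beta]\,dt,\qquad
\mathcal K:=\int_0^\infty\big|\E_t\nabla v\big|^2dt .
\]
\begin{itemize}
\item[--] Proposition \ref{p:slope} bounds the slope of $v$ in terms of its Hessian and of $\mathcal J$.
\item[--] Proposition \ref{p:JK} bounds $\mathcal J$ in terms of $\mathcal K$.
\item[--] Proposition \ref{p:K} bounds $\mathcal K$ in terms of $v$ and $n$.
\end{itemize}
We first record the identities satisfied by Jacobi fields.

\begin{lemma}\label{l:jac}
For every Jacobi field $\xi$ and every $e\in\R^n$,
\begin{align}
\frac d{dt}\E_t\xi&=-2\E_t[A\xi],\label{f:j1}\\
\frac d{dt}\E_t|\xi-e|^2&=-2\E_t|\nabla\xi|^2-4\E_t[A\xi\cdot(\xi-e)],\label{f:j2}\\
\frac d{dt}\E_t[A\xi\cdot\xi]&=-Q_t(\xi,\xi),\label{f:j3}
\end{align}
where
\[
Q_t(\xi,\xi):=\E_t\Big[2|A\xi|^2+2\sum_kA\partial_k\xi\cdot\partial_k\xi+\nabla^2V\xi\cdot\xi\Big]\ge2\E_t|A\xi|^2 .
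\]
Moreover $\E_t|\xi|^2$ decays exponentially as $t\to\infty$.
\end{lemma}

\begin{proof}
The first two identities follow from \eqref{f:ddt}, \eqref{f:jac} and the symmetry of $L_t$. In the same way,
\[
\frac d{dt}\E_t[A\xi\cdot\xi]=\E_t\big[2A\xi\cdot L_t\xi-4|A\xi|^2-(\beta\cdot\nabla A)\xi\cdot\xi\big].
\]
By \eqref{f:Lv} we have $-\beta\cdot\nabla A=2A^2-\nabla^2V-L_tA$. By the symmetry of $L_t$,
\[
\E_t[(L_tA)\xi\cdot\xi]=\E_t\Big[2A\xi\cdot L_t\xi+2\sum_kA\partial_k\xi\cdot\partial_k\xi\Big].
\]
This gives \eqref{f:j3}. The decay follows from \eqref{f:j2} with $e=0$, since $A\ge cI$.
\end{proof}

\begin{proposition}\label{p:slope}
For every $e\in\R^n$,
\[
\big(\E_0[\nabla v\cdot e]\big)^2\le18\,\mathcal J\;\E_0[Ae\cdot e].
\]
\end{proposition}

\begin{proof}
Let $\xi$ be the Jacobi field with initial value $e$, and set $a:=\E_0[Ae\cdot e]$. We write $\|\cdot\|_t$ for the norm of $L^2(\nu_t)$. Since $A$ is bounded, Lemma \ref{l:jac} gives
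\begin{equation}\label{f:Q}
\int_0^\infty Q_t(\xi,\xi)\,dt=a,\qquad\int_0^\infty t^2Q_t(\beta,\beta)\,dt=2\mathcal J .
\end{equation}
We have $\E_t[\nabla U_t+\nabla v]=0$, and hence $\E_t\beta=2\E_t\nabla v$. Applying \eqref{f:j1} to $\beta$, we obtain
\begin{equation}\label{f:split}
\E_0[\nabla v\cdot e]=\int_0^\infty\E_t[A\beta\cdot e]\,dt
=\int_0^\infty\E_t[A\beta\cdot\xi]\,dt-\int_0^\infty\E_t[A\beta\cdot(\xi-e)]\,dt .
\end{equation}

For the first term we polarize \eqref{f:j3}. The form $Q_t$ is nonnegative, so Cauchy--Schwarz and \eqref{f:Q} give
\[
\Big|\int_0^\infty\E_t[A\beta\cdot\xi]\,dt\Big|=\Big|\int_0^\infty t\,Q_t(\beta,\xi)\,dt\Big|\le\sqrt{2\mathcal Ja}.
\]

For the second term, \eqref{f:j2} implies $\|\xi-e\|_t\le2\int_0^t\|A\xi\|_s\,ds$. By Hardy's inequality and \eqref{f:Q},
\[
\int_0^\infty\frac{\|\xi-e\|_t^2}{t^2}\,dt\le16\int_0^\infty\|A\xi\|_t^2\,dt\le8a,
\qquad\int_0^\infty t^2\|A\beta\|_t^2\,dt\le\mathcal J .
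\]
So the second term in \eqref{f:split} is at most $2\sqrt{2\mathcal Ja}$ in absolute value. Altogether, $|\E_0[\nabla v\cdot e]|\le3\sqrt{2\mathcal Ja}$.
\end{proof}

\begin{proposition}\label{p:JK}
If $\nabla^2U_0\ge I/(2\eps)$, then $\mathcal J\le\mathcal K+\frac\eps4\,\E_0|\beta|^2$.
\end{proposition}

\begin{proof}
By Lemma \ref{l:reg} we have $N\ge I/(2(t+\eps))$. The variance inequality of \cite[Theorem 4.1]{BL}, applied to each component of $\beta$, gives
\[
\E_t|\beta|^2-|\E_t\beta|^2\le2(t+\eps)\,\E_t|\nabla\beta|^2 .
\]
We combine this with \eqref{f:j2} for $\xi=\beta$ and $e=0$, and with $\E_t\beta=2\E_t\nabla v$. The result is
\[
\frac d{dt}\Big((t+\eps)\,\E_t|\beta|^2\Big)\le4|\E_t\nabla v|^2-4(t+\eps)\,\E_t[A\beta\cdot\beta].
\]
Integrating over $(0,\infty)$ gives the claim.
\end{proof}

\begin{proposition}\label{p:K}
We have $\mathcal K\le\E_0v+n/2$.
\end{proposition}

\begin{proof}
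Let $X_t$ and $X_t'$ solve $dX=-2\nabla v(X)\,dt+\sqrt2\,dW$ with the same Brownian motion $W$. We take $X_0$, $X_0'$ and $W$ independent, with $X_0$ of law $\nu_0$ and $X_0'$ of law $\mu$. Then $X_t$ has law $\nu_t$, $X_t'$ has law $\mu$, and
\[
\frac d{dt}(X_t-X_t')=-2\big(\nabla v(X_t)-\nabla v(X_t')\big).
\]
For a convex function $g$, set
\[
D_g(t):=g(X_t)-g(X_t')-\nabla g(X_t')\cdot(X_t-X_t')\ge0 .
\]
By It\^o's formula and \eqref{f:Lv}, the drift of $D_v$ is
\begin{align*}
&Lv(X)-Lv(X')+\nabla V(X')\cdot(X-X')+2\nabla v(X')\cdot\big(\nabla v(X)-\nabla v(X')\big)\\
&\qquad=-D_V-|\nabla v(X)-\nabla v(X')|^2 .
\end{align*}
The local martingale part is a martingale, because $\nabla v$ is Lipschitz and the initial laws have Gaussian tails. Therefore
\[
\int_0^\infty\mathbb E\,|\nabla v(X_t)-\nabla v(X_t')|^2\,dt\le\mathbb E\,D_v(0).
\]
Integration by parts gives $\int\nabla v\,d\mu=0$ and $\int z\cdot\nabla v\,d\mu=n/2$. By the first identity and Jensen's inequality, the left-hand side is at least $\mathcal K$. By independence, the right-hand side equals $\E_0v-\int v\,d\mu+n/2$. Since $v\ge0$, the claim follows.
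\end{proof}

\begin{proof}[Proof of Theorem \ref{t:point}]
Fix $x\in\R^n$ and take $U_0(z)=|z-x|^2/(4\eps)$, up to the normalizing constant. The three propositions give
\[
\big(\E_0[\nabla v\cdot e]\big)^2\le18\Big(\E_0v+\frac n2+\frac\eps4\,\E_0|\beta|^2\Big)\E_0[Ae\cdot e].
\]
As $\eps\to0$, the measure $\nu_0$ concentrates at $x$, and
\[
\eps\,\E_0|\beta|^2=\eps\,\E_0\Big|\nabla v-\frac{z-x}{2\eps}\Big|^2\longrightarrow\frac n2 .
\]
This proves \eqref{f:hess}. Finally, for $c>0$ the function $(v+c)^\alpha$ is convex if and only if $(1-\alpha)\nabla v\otimes\nabla v\le(v+c)\nabla^2v$. By \eqref{f:hess}, this holds when $\alpha\in[17/18,1]$ and $c=-\log\k\ge5n/8$. We conclude by Lemma \ref{l:approx}.
\end{proof}

\section{Proof of Theorem \ref{t:BM}}\label{sec:two}

For smooth functions $h,k$ we set
\[
\Gamma(h,k):=\nabla^2h:\nabla^2k+2A\nabla h\cdot\nabla k,\qquad\Gamma(h):=\Gamma(h,h).
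\]
This is the form $\Gamma_2$ of the operator $L$. The main step is the following inequality.

\begin{proposition}\label{p:main}
For every admissible $U_0$ and every $h\in C_c^\infty(\R^n)$,
\begin{equation}\label{f:star}
\big(\E_0[Lh]\big)^2\le3\,\Ent(\nu_0)\;\E_0[\Gamma(h)].
\end{equation}
\end{proposition}

Let $\cH_t^m$ be the Sobolev space of order $m$ built on $L^2(\nu_t)$, and let $\cH_t^\infty:=\bigcap_m\cH_t^m$. We use three standard properties of these spaces, valid because $U_t+v$ is admissible.
\begin{itemize}
\item[--] Multiplication by a coordinate maps $\cH_t^{m+1}$ into $\cH_t^m$. Hence $g\in\cH_t^\infty$ if and only if $g\,e^{-(U_t+v)/2}$ is a Schwartz function.
\item[--] $L_t$ is an isomorphism between the mean-zero subspaces of $\cH_t^{m+2}$ and $\cH_t^m$.
\item[--] On vector fields, $N-L_t$ is an isomorphism from $\cH_t^{m+2}$ onto $\cH_t^m$.
\end{itemize}
The first follows by integration by parts. The other two follow from the Lax--Milgram theorem and \eqref{f:boch}, by induction on $m$. The constants are locally uniform in $t$.

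We need an estimate for divergence-free fields whose curl is a commutator.

\begin{lemma}\label{l:curl}
Let $S,M$ be smooth fields of symmetric matrices, with $S\in\cH_t^\infty$ and $-N\le M\le N$. Let $\zeta\in\cH_t^\infty$ satisfy
\[
\dive_t\zeta=0,\qquad\partial_j\zeta_i-\partial_i\zeta_j=(SM-MS)_{ij}.
\]
Then $\E_t|\zeta|^2\le\E_t\Tr(SNS)$.
\end{lemma}

\begin{proof}
Let $\chi\in\cH_t^\infty$ solve $(N-L_t)\chi=\zeta$. The adjoint of the commutation rule in \eqref{f:boch} gives $L_t\dive_t\chi=-\dive_t\zeta=0$. So $\dive_t\chi$ is constant, and it vanishes because it has mean zero.

Set $\omega_{ij}:=\partial_j\chi_i-\partial_i\chi_j$, and denote by $\omega_i$ and $S_i$ the rows of $\omega$ and $S$. Then
\[
\dive_t\omega_i=L_t\chi_i-\partial_i\dive_t\chi-(N\chi)_i=-\zeta_i .
\]
The identity $\partial_k\omega_{ij}+\partial_i\omega_{jk}+\partial_j\omega_{ki}=0$ implies $\sum_{i,j,k}\partial_k\omega_{ij}\,\partial_j\omega_{ik}=\frac12|\nabla\omega|^2\ge0$. Applying the Bochner formula in \eqref{f:boch} to each row, we get
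\begin{equation}\label{f:om}
\E_t\sum_iN\omega_i\cdot\omega_i\le\E_t|\zeta|^2 .
\end{equation}

On the other hand, we integrate by parts and use the antisymmetry of $\omega$:
\[
\E_t|\zeta|^2=\E_t\sum_{i,j}\omega_{ij}\,\partial_j\zeta_i=\tfrac12\E_t[\omega:(SM-MS)]=\E_t\sum_iMS_i\cdot\omega_i .
\]
Since $-N\le M\le N$, the last term is at most
\[
\Big(\E_t\sum_iN\omega_i\cdot\omega_i\Big)^{1/2}\big(\E_t\Tr(SNS)\big)^{1/2}.
\]
The conclusion follows from \eqref{f:om}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:main}]
We set
\[
\Phi_t(h):=\E_t[2\beta\cdot\nabla h-\Gamma(h)]=\E_t[-2Lh-\Gamma(h)],\qquad
\Theta(t):=\sup_{h\in\cH_t^2}\Phi_t(h).
\]
We are going to show that $\Theta'\ge-3\E_t|\beta|^2$.

\smallskip
\emph{Step 1: the maximizer.} Since $A\ge cI$, the supremum is attained at a unique $h=h_t$ of mean zero. It is characterized by
\begin{equation}\label{f:EL}
\E_t[\Gamma(h,k)]=\E_t[\beta\cdot\nabla k]=-\E_t[Lk]\qquad\forall k\in\cH_t^2 .
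\end{equation}
Let $M:=B-A$. By \eqref{f:boch}, equation \eqref{f:EL} can be written as
\[
\E_t[L_th\,L_tk]=\E_t[(M\nabla h+\beta)\cdot\nabla k].
\]
Hence $L_th=-L_t^{-1}\dive_t(M\nabla h+\beta)$. All derivatives of $M$ are bounded, so iteration gives $h\in\cH_t^\infty$, with bounds locally uniform in $t$.

\smallskip
\emph{Step 2: the derivative of $\Theta$.} Let $\rho_t$ be the density of $\nu_t$. The function $\tau\mapsto\Phi_\tau\big(h_t\sqrt{\rho_t/\rho_\tau}\big)$ touches $\Theta$ from below at $\tau=t$. It is smooth, with derivatives bounded locally uniformly in $(t,\tau)$. Indeed, $h_t\sqrt{\rho_t}$ is locally bounded in the Schwartz class, and by \eqref{f:U} the derivatives of $\log\rho_\tau$ have polynomial growth.

It follows that $\Theta$ is locally semiconvex, hence locally Lipschitz, and that almost everywhere its derivative is that of the touching function. By \eqref{f:EL}, the variation of the argument of $\Phi_\tau$ does not contribute. Using \eqref{f:ddt}, and then \eqref{f:EL} with $k=Lh$, we find
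\begin{equation}\label{f:G3}
\Theta'(t)=\E_t[-2L^2h-L\Gamma(h)]=-2\E_t[\Gamma_3],\qquad\Gamma_3:=\tfrac12L\Gamma(h)-\Gamma(h,Lh).
\end{equation}

\smallskip
\emph{Step 3: computation of $\Gamma_3$.} Write $\xi:=\nabla h$ and $S:=\nabla^2h$. Then
\[
\nabla Lh=L\xi-2A\xi,\qquad\nabla^2Lh=LS-2SA-2\nabla(A\xi).
\]
Together with the last identity in \eqref{f:Lv}, this gives
\begin{align*}
\tfrac12L|S|^2-S:\nabla^2Lh&=|\nabla S|^2+2\Tr(SAS)+2S:\nabla(A\xi),\\
L(A\xi\cdot\xi)-2A\xi\cdot\nabla Lh&=6|A\xi|^2-2\Tr(SAS)+4S:\nabla(A\xi)-\nabla^2V\xi\cdot\xi .
\end{align*}
The sum of the left-hand sides is $\Gamma_3$. Since $V$ is convex,
\[
\Gamma_3\le|\nabla S|^2+6S:\nabla(A\xi)+6|A\xi|^2 .
\]
Let $Z:=L_t\xi$ and $Y:=2A\xi-Z$. Integration by parts and \eqref{f:boch} give
\[
\E_t[S:\nabla(A\xi)]=-\E_t[Z\cdot A\xi],\qquad\E_t|Z|^2=\E_t\big[|\nabla S|^2+\Tr(SNS)\big].
\]
Therefore
\begin{equation}\label{f:G3b}
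2\E_t[\Gamma_3]\le2\E_t|\nabla S|^2+3\E_t|Y|^2-3\E_t|Z|^2\le3\E_t|Y|^2-3\E_t\Tr(SNS).
\end{equation}

\smallskip
\emph{Step 4: conclusion.} We have $\E_t[\Gamma(h,k)]=\E_t[Y\cdot\nabla k]$. So \eqref{f:EL} says that $\zeta:=Y-\beta$ is orthogonal to gradients. As $\beta$ is a gradient,
\[
\dive_t\zeta=0,\qquad\E_t|Y|^2=\E_t|\beta|^2+\E_t|\zeta|^2 .
\]
By \eqref{f:boch} we also have $Y=-\nabla L_th-M\xi$. Since $M$ is a Hessian, it follows that $\partial_j\zeta_i-\partial_i\zeta_j=(SM-MS)_{ij}$. Moreover $-N\le M\le N$, because $A\ge0$ and $B\ge0$. Lemma \ref{l:curl} then gives $\E_t|\zeta|^2\le\E_t\Tr(SNS)$. By \eqref{f:G3}, \eqref{f:G3b} and \eqref{f:ent},
\[
\Theta'(t)\ge-3\E_t|\beta|^2=3\frac d{dt}\Ent(\nu_t)\qquad\text{for a.e. }t .
\]
Since $A\ge cI$, we have $\Theta(t)\le\E_t|\beta|^2/(2c)$, and this tends to $0$ by Lemma \ref{l:jac}. Hence $\Theta(0)\le3\Ent(\nu_0)$. To obtain \eqref{f:star}, apply this bound to $\Phi_0(sh)$ and optimize over $s\in\R$.
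\end{proof}

\begin{proof}[Proof of Theorem \ref{t:BM}]
By Lemma \ref{l:approx} we may keep the present setting. By approximation we may assume that $K_0$ and $K_1$ are smooth convex bodies of positive curvature. Set
\[
K_s:=(1-s)K_0+sK_1,\qquad m(s):=\mu(K_s),\qquad F:=-\log m>0 .
\]
We have to prove that $F^{2/3}$ is convex, that is, $(F')^2\le3FF''$. Fix $s\in(0,1)$ and write $K=K_s$.

Let $G_j$ be constructed from $K$ in the way $V_j$ was constructed from $\Om$ in Lemma \ref{l:approx}. Then $e^{-G_j}\to\mathbf 1_K$ and $G_je^{-G_j}\to0$, boundedly and almost everywhere. We apply Proposition \ref{p:main} with $U_0=v+G_j+\mathrm{const}$, so that $\nu_0$ is proportional to $e^{-G_j}\mu$. As $j\to\infty$ we have $\Ent(\nu_0)\to F(s)$, and therefore
\begin{equation}\label{f:starK}
\Big(\frac1m\int_KLh\,d\mu\Big)^2\le\frac{3F}m\int_K\Gamma(h)\,d\mu\qquad\forall h\in C^\infty(K).
\end{equation}

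We now recall two formulas from \cite{KM}. Let $\mathbf n$ be the outer normal of $\partial K$, let $\mathrm{II}$ be its second fundamental form, and set $H_\mu:=\Tr\mathrm{II}-2\nabla v\cdot\mathbf n$. Let $\mu_\partial$ be the surface measure weighted by the density of $\mu$, and let $\nabla_\tau$ be the tangential gradient. Denote by $f$ the difference between the support functions of $K_1$ and $K_0$, evaluated at $\mathbf n$. The variations of the measure are
\[
m'=\int_{\partial K}f\,d\mu_\partial,\qquad
m''=\int_{\partial K}\big(H_\mu f^2-\mathrm{II}^{-1}(\nabla_\tau f,\nabla_\tau f)\big)\,d\mu_\partial .
\]
If $h$ is smooth and $\partial_{\mathbf n}h=f$ on $\partial K$, the weighted Reilly formula reads
\[
\int_K\big((Lh)^2-\Gamma(h)\big)\,d\mu
=\int_{\partial K}\big(H_\mu f^2-2\nabla_\tau h\cdot\nabla_\tau f+\mathrm{II}(\nabla_\tau h,\nabla_\tau h)\big)\,d\mu_\partial .
\]
By completing the square, the right-hand side is at least $m''$.

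We choose $h$ as a solution of the Neumann problem $Lh=m'/m$ in $K$, $\partial_{\mathbf n}h=f$ on $\partial K$. The compatibility condition is the formula for $m'$. Then
\[
F''=\Big(\frac{m'}m\Big)^2-\frac{m''}m\ge\frac1m\int_K\Gamma(h)\,d\mu .
\]
The left-hand side of \eqref{f:starK} equals $(F')^2$, so $(F')^2\le3FF''$.
\end{proof}

\section{Proof of Proposition \ref{p:sharp}}\label{sec:three}

By taking products with a cube, it is enough to treat $n=2$. For $q\ge1$, let $j_q$ be the first positive zero of the Bessel function $J_q$. The convex sector
\[
\Om_q:=\{0<r<j_q,\ |\theta|<\pi/(2q)\}
\]
has ground state $J_q(r)\cos(q\theta)$. Set $r_q(s):=q-(q/2)^{1/3}s$, and let $a_1<0$ be the first zero of the Airy function $\Ai$. By \cite[\S\S10.19(iii) and 10.21(vii)]{DLMF}, as $q\to\infty$,
\[
g_q(s):=(q/2)^{1/3}J_q(r_q(s))\longrightarrow\Ai(s)\quad\text{locally uniformly},\qquad r_q^{-1}(j_q)\longrightarrow a_1 .
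\]
On the interval where $0<r_q(s)<j_q$, the function $g_q$ is a multiple of the restriction of the ground state to the axis, so it is logconcave. Hence the functions $g_q$ have a uniform exponential bound on these intervals, and their maxima converge to that of $\Ai$.

Suppose that, for some $\k\in(0,1]$, the normalized ground states of all the sectors $\Om_q$ make $L_\alpha(\k u)$ concave. In the limit, the function
\[
s\mapsto\Big(-\log\frac{\k\Ai(s)}{\max\Ai}\Big)^\alpha
\]
is convex on $(a_1,\infty)$. As $s\to+\infty$ we have $-\log\Ai(s)\sim\frac23s^{3/2}$. For $\alpha<2/3$ the function above therefore tends to $+\infty$ sublinearly, which is impossible for a convex function.

For \eqref{f:BM}, consider the sets $K_s:=\Om_q\cap\{r<r_q(s)\}$. They are dilates of $\Om_q$ with a ratio that is affine in $s$, so $(1-t)K_s+tK_{s'}=K_{(1-t)s+ts'}$. By dominated convergence,
\[
\mu(K_s)\longrightarrow\int_s^\infty\Ai^2\Big/\int_{a_1}^\infty\Ai^2\qquad\forall s>a_1 .
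\]
Minus the logarithm of this limit is asymptotic to $\frac43s^{3/2}$. As before, its $\alpha$-th power is not convex. So \eqref{f:BM}, with $L_\alpha$ in place of $L_{2/3}$, fails in $\Om_q$ for large $q$. \qed

\end{document}
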